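# Inverse engineering of cooling protocols in bistable potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A colloid in a double-well trap does not cool like a cup of coffee: it remembers its thermal history and can show a Mpemba effect. We ask which bath protocol $T_{\rm ext}(t)$ makes such a system follow a prescribed temperature curve $T_{\rm int}(t)$, defined through the mean energy. We solve this inverse problem for an overdamped particle in an arbitrary confining quartic potential, including all tilted quartic double wells. The key is a moment inequality which no protocol can violate and which keeps the differential heat conductance positive arbitrarily far from equilibrium. As a consequence the protocol is always unique, it exists for every heating curve, and it is the limit of a convergent iteration that also decides existence for any other curve. For the symmetric double well we give an explicit condition for realizable cooling and find the optimal exponent for the approach to zero temperature. For any tilted double well this approach is at best logarithmic. In a sextic potential the conductance can become negative, and a single curve can have two protocols.

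## I. INTRODUCTION

Baking, tempering and annealing all require that an object follows a desired temperature curve, while only its surroundings can be controlled. Under Newton's cooling law, $\dot T_{\rm int}=-\kappa(T_{\rm int}-T_{\rm ext})$, this is easy, because the present temperature fixes the state of the object. Systems with internal memory are less simple. A well-known symptom is the Mpemba effect, in which an initially hotter sample overtakes a colder one [1,2]. Its standard microscopic setting is a Brownian particle in a bistable potential [2–4].

Löwen [5] recently studied the problem of finding the protocol $T_{\rm ext}(t)$ for a prescribed $T_{\rm int}(t)$. He solved it for Newton's law, a two-level system, a harmonic oscillator and several phenomenological laws of anomalous cooling. He also showed that protocols may fail to exist, and that a negative differential heat conductivity destroys uniqueness. Neither of his microscopic models has a Mpemba effect, and he left the inversion for non-harmonic potentials as an open problem.

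Related exact results on thermal control concern harmonic traps, where a few moments obey closed equations [6–9]; see Ref. [10] for a review. For non-harmonic potentials, the closest rigorous work we know is that of Maillet and Stoltz [11]. They used temperature feedback to reach a prescribed average at long times, starting near the target state. Eberle, Niethammer and Schlichting [12] treated a prescribed mean position enforced by an external force.

Here we solve the problem of Ref. [5] for all confining quartic potentials. The moment hierarchy does not close, and the conductance is the average of the curvature $U''$, which is negative on the barrier. Nevertheless we prove that no protocol can make this average vanish. No closure, linear-response or slow-driving approximation is used.

In section II we introduce the model and prove that the conductance is positive. Section III constructs the protocol and settles uniqueness and heating. Cooling is treated in section IV, a sextic counterexample is given in section V, and we conclude in section VI.

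## II. ENGINEERED PROTOCOLS FOR AN ANHARMONIC OSCILLATOR

### A. Model and system temperature

We set the friction coefficient and $k_B$ to one and write $T(t)\equiv T_{\rm ext}(t)$. The particle obeys

$$\dot x=-U'(x)+\sqrt{2T(t)}\,\xi(t),\tag{1}$$

where $\xi$ is unit Gaussian white noise. Its density satisfies $\partial_t\rho=T\rho''+(U'\rho)'$. After shifting, reflecting and rescaling, every confining quartic potential reads

$$U(x)=\tfrac14x^4-\tfrac a2x^2-hx+U_0,\qquad a\in\mathbb R,\quad h\ge0,\tag{2}$$

with $U_0$ chosen such that $\min U=0$. For $a>0$ we may choose units with $a=1$. The potential is then bistable for $h<h_c=2/(3\sqrt3)$.

Let $p_\theta\propto e^{-U/\theta}$ be the Boltzmann density at temperature $\theta$ and $\mathcal E(\theta)$ its mean energy. This function increases strictly from $0$ to $\infty$, so

$$\langle U\rangle=\mathcal E(T_{\rm int})\tag{3}$$

defines the system temperature. For the harmonic oscillator and the two-level system, Eq. (3) reproduces the definitions of Ref. [5].

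The system starts in equilibrium at an arbitrary $T_0>0$. A *protocol* is a non-negative, piecewise continuous function $T(t)$, taken right-continuous and locally bounded. A *curve* is a positive, continuous, piecewise $C^1$ function $T_{\rm int}(t)$ with $T_{\rm int}(0)=T_0$. We write $E(t)=\mathcal E(T_{\rm int}(t))$ for the prescribed energy, and call the curve *realizable* if some protocol gives $\langle U\rangle=E(t)$.

We put $m_n=\langle x^n\rangle$ and denote positive constants by $c$ and $C$. Since $xU'$ is bounded below, $\dot m_{2n}\le C(1+T)(1+m_{2n})$. Hence all moments are finite at all times.

### B. The inversion formula

The energy balance following from Eq. (1) is

$$\frac{d\langle U\rangle}{dt}=TA-B,\qquad A=\langle U''\rangle,\quad B=\langle U'^2\rangle.\tag{4}$$

Thus $A$ is the differential heat conductance, the derivative of the heat flux with respect to the bath temperature. Formally,

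$$T_{\rm ext}(t)=\frac{B(t)}{A(t)}+\frac{\mathcal E'(T_{\rm int})}{A(t)}\,\dot T_{\rm int}(t).\tag{5}$$

The ratio $B/A$ is the configurational temperature [13]. For $U=\lambda x^2/2$, Eq. (5) becomes $T_{\rm ext}=T_{\rm int}+\dot T_{\rm int}/2\lambda$, as in Ref. [5].

In general, however, Eq. (5) is not yet a solution. Both $A$ and $B$ depend on the whole past of the unknown protocol, and $A=3m_2-a$ has no evident sign.

### C. Mpemba effect

The family (2) includes anomalous cooling; see Ref. [4] for a spectral analysis of symmetric double wells. For the temperature (3) this can be seen directly. Take $a=1$ and $h=0$, so that $U=(1-x^2)^2/4$, and quench to $T=0$. A particle starting at $x_0$ has $1-x^2(t)=(1-x_0^2)/[1+x_0^2(e^{2t}-1)]$. Therefore

$$\langle U\rangle=\frac14\int\frac{(1-x_0^2)^2\,p_{T_0}(x_0)}{[1+x_0^2(e^{2t}-1)]^2}\,dx_0\;\sim\;\frac\pi8\,p_{T_0}(0)\,e^{-t}\tag{6}$$

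as $t\to\infty$, by the substitution $z=x_0\sqrt{e^{2t}-1}$ and dominated convergence.

Since $p_{T_0}(0)\to0$ for $T_0\to\infty$, every sample is overtaken by any sufficiently hot one. By the estimate (15) below, the crossing survives at small positive bath temperatures.

### D. Positivity of the heat conductance

**Result 1.** *For every potential (2), every $T_0>0$, every protocol and all $t\ge0$,*

$$\langle xU'\rangle\le\langle x^2\rangle\langle U''\rangle,\qquad A(t)\ge A(0)\,e^{-6\int_0^tm_2\,dt'}>0.\tag{7}$$

For $h=0$ the first inequality reads $m_4\le3m_2^2$, whose equilibrium version is a case of the Lebowitz inequality [14]. Result 1 carries it over to arbitrary thermal driving and arbitrary tilt. The proof has four steps.

*Step 1: a mirror particle.* We use a reflection coupling [15] to construct a second particle $\tilde x$, with the same distribution as $x$, such that

$$x(t)+\tilde x(t)\ge0\quad\text{for all }t.\tag{8}$$

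For $r\ge0$ we have $p_{T_0}(r)\ge p_{T_0}(-r)$. Assign the density $p_{T_0}(-r)$ to each of the initial pairs $(r,-r)$ and $(-r,r)$. Assign the remaining density $p_{T_0}(r)-p_{T_0}(-r)$ to the pair $(r,r)$. Both marginals are then $p_{T_0}$, and Eq. (8) holds at $t=0$.

Now drive $\tilde x$ with the noise $-\xi$. The sum $z=x+\tilde x$ obeys

$$\dot z=2h-(x^2-x\tilde x+\tilde x^2-a)\,z,$$

so it stays non-negative. In particular $m_1\ge0$.

*Step 2: a quantity that the noise does not change.* Define

$$K=\langle xU'\rangle-m_2A=m_4-3m_2^2-hm_1.$$

In $\dot K=\dot m_4-6m_2\dot m_2-h\dot m_1$ the terms proportional to $T$ cancel, which leaves $\dot K=-\langle(4x^3-12m_2x-h)\,U'\rangle$.

Introduce $Y=h+3m_2x-x^3$. Then $-U'=Y-Ax$ and $4x^3-12m_2x-h=3h-4Y$, while $\langle xY\rangle=-K$. This gives

$$\dot K=-\langle Y(4Y-3h)\rangle-4AK-3hAm_1.\tag{9}$$

*Step 3: an algebraic inequality.* Whenever $s=\sqrt{3m_2}>0$, we claim that

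$$\langle Y(4Y-3h)\rangle\ge\frac{3h}{s}K.\tag{10}$$

This is obvious for $h=0$. For $h>0$ put $u=x/s$ and $y=Y/h=1+d(u)$, where $d(u)=(s^3/h)(u-u^3)$. Define

$$\Phi(u)=y\,(4y-3+3u)+3u^2-1.$$

Because $\langle3u^2\rangle=1$, Eq. (10) is equivalent to $\langle\Phi\rangle\ge0$. By Eq. (8) it suffices to show that $\Phi(u)+\Phi(v)\ge0$ whenever $u+v\ge0$. By symmetry we may assume $v\ge|u|$.

Minimizing over $y$ gives

$$\Phi(u)\ge3u^2-1-\tfrac9{16}(1-u)^2.\tag{11}$$

The right-hand side has the minimum $-22/13$, and it is at least $2$ for $u\ge1$. Inserting $y=1+d$ instead gives

$$\Phi(u)=3u+5d+\left(3u^2+3ud+4d^2\right).\tag{12}$$

For $1/\sqrt3\le v\le1$ we have $d(v)\ge0$, so $\Phi(v)\ge\sqrt3+1$. Hence $\Phi(v)\ge2$ for every $v\ge1/\sqrt3$, and in this case $\Phi(u)+\Phi(v)\ge2-22/13>0$.

There remains the case $|u|\le v<1/\sqrt3$. On this range $d$ is odd and increasing, so $d(u)+d(v)\ge0$. The bracket in Eq. (12) is a positive definite quadratic form in $u$ and $d$. Thus $\Phi(u)+\Phi(v)\ge0$ again, and Eq. (10) is proved.

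*Step 4: propagation in time.* In equilibrium, integration by parts gives $\langle xU'\rangle=T_0$ and $B=T_0A$. The Cauchy–Schwarz inequality yields $T_0^2\le m_2B=T_0m_2A$. So $A(0)>0$ and $K(0)\le0$.

As long as $A$ and $m_2$ are positive, Eqs. (9) and (10) and $m_1\ge0$ imply

$$\dot K\le-(4A+3h/s)\,K,\tag{13}$$

so that $K\le0$. During this time

$$\dot m_2=2T-2K-2Am_2\ge-2Am_2,\qquad \dot A=3\dot m_2\ge-6m_2A.\tag{14}$$

Since $A$ and $m_2$ are bounded on finite time intervals, Eq. (14) shows that neither can reach zero in finite time. Integrating the second inequality gives Eq. (7). ∎

## III. DOES THE CURVE DETERMINE THE PROTOCOL?

It does, and existence reduces to the sign of one function that can be computed from the curve. Let $A_T$ and $B_T$ be the averages generated by a protocol $T$, and let $[z]_+=\max(z,0)$. By Result 1, the functional

$$\Psi[T](t)=\frac{[\dot E(t)+B_T(t)]_+}{A_T(t)}$$

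is defined for every protocol.

**Result 2.** *For every potential (2) and every curve, the equation $T=\Psi[T]$ has exactly one solution $T^*$ on $[0,\infty)$. Moreover:*

1. *The curve is realizable on an interval $[0,\tau)$ if and only if $\dot E+B_{T^*}\ge0$ there. In that case $T^*$ is the only protocol that realizes it.*
2. *Every non-decreasing curve is realizable. More generally, any realizable history can be followed by any non-decreasing curve.*
3. *For $\tau<\infty$ and all sufficiently large $M$, the iteration $T^{(n+1)}=\min(\Psi[T^{(n)}],M)$ with $T^{(0)}=0$ converges to $T^*$ uniformly on $[0,\tau]$. The error is at most $C(L\tau)^n/n!$, with constants $C$ and $L$ independent of $n$.*

Each step of the iteration requires only the solution of a linear Fokker–Planck equation.

### A. Dependence on the past

Let $T$ and $\tilde T$ be protocols bounded by $M$ on $[0,\tau]$, and let $f$ be a polynomial. We first show that

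$$|\langle f\rangle_T(t)-\langle f\rangle_{\tilde T}(t)|\le C\int_0^t|T-\tilde T|\,dt',\qquad t\le\tau.\tag{15}$$

The argument applies to any confining polynomial potential and any initial state with finite moments.

Let $g(t',x)$ be the average of $f(x(t))$ under the protocol $T$, given $x(t')=x$. Differentiating the trajectory with respect to its starting point gives

$$J(t)\equiv\partial_xx(t)=e^{-\int_{t'}^tU''(x(r))\,dr},\qquad \partial_xJ(t)=-J(t)\int_{t'}^tU'''(x(r))\,J(r)\,dr.\tag{16}$$

Since $U''$ is bounded below, $J\le C$. Together with the moment bound of section II A, this shows that $\partial_x^2g=\langle f''J^2+f'\partial_xJ\rangle$ is bounded by a polynomial in $|x|$, uniformly in $t'$.

The function $g$ solves the backward equation $\partial_{t'}g=U'\partial_xg-T\partial_x^2g$. Itô's formula along the process driven by $\tilde T$ therefore gives

$$\langle f\rangle_{\tilde T}(t)-\langle f\rangle_T(t)=\int_0^t(\tilde T-T)(t')\,\langle\partial_x^2g(t',\cdot)\rangle_{\tilde T}(t')\,dt',$$

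which implies Eq. (15).

### B. Construction of the protocol

We now prove Result 2. Fix $\tau$ and put $\Psi_M=\min(\Psi,M)$. For protocols bounded by $M$, the moments are bounded on $[0,\tau]$, and Eq. (7) bounds $A$ away from zero. Equation (15) then gives

$$|\Psi_M[T]-\Psi_M[\tilde T]|(t)\le L\int_0^t|T-\tilde T|\,dt'.$$

Successive iterates thus differ by at most $M(Lt)^n/n!$. They converge uniformly to a fixed point of $\Psi_M$, which is unique by Gronwall's inequality. It can jump only where $\dot E$ jumps.

Next we remove the cutoff. In this paragraph all constants are independent of $M$. The fixed point satisfies $TA\le|\dot E|+B$, so Eq. (4) gives $d\langle U\rangle/dt\le|\dot E|$. Hence $\langle U\rangle$, $m_2$ and $m_4$ are bounded, and Eq. (7) gives $A\ge c$. Since $B\le C(1+m_6)$, we obtain $T\le\Psi[T]\le C(1+m_6)$. Consequently

$$\dot m_6=30\,T\,m_4+6\langle ax^6+hx^5-x^8\rangle\le C(1+m_6).$$

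So $m_6$ and $\Psi[T]$ are bounded on $[0,\tau]$, and the cutoff is inactive for large $M$.

Conversely, any solution of $T=\Psi[T]$ is a fixed point of $\Psi_M$ for large $M$. As $\tau$ was arbitrary, this proves existence and uniqueness of $T^*$, as well as statement 3.

If a protocol $T$ realizes the curve, Eq. (4) gives $\dot E+B_T=TA_T\ge0$. Hence $T=\Psi[T]$, and so $T=T^*$. In the other direction, under $T^*$ we have

$$\frac{d\langle U\rangle}{dt}=\max(\dot E,-B_{T^*}),\tag{17}$$

which equals $\dot E$ wherever $\dot E+B_{T^*}\ge0$. This proves statement 1.

The condition holds automatically wherever $\dot E\ge0$, and $T^*(t)$ depends only on the curve up to time $t$. This proves statement 2. ∎

### C. Shock heating

As in Ref. [5], a jump of $T_{\rm int}$ requires a spike $w\,\delta(t-t_0)$ in the protocol. A spike adds a Gaussian displacement of variance $2w$, which raises the energy by $Aw+3w^2$. Since $A>0$, an upward jump $\Delta E$ is produced by exactly one weight,

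$$w=\tfrac16\left(\sqrt{A^2+12\,\Delta E}-A\right),\tag{18}$$

where $A$ is taken just before the spike. Downward jumps are impossible.

The spike leaves $K$ unchanged and increases $A$ and $m_2$. It also preserves Eq. (8) if the mirror particle receives the opposite displacement. Apart from finite moments, these are the only properties of the initial state used above. The construction can therefore be restarted after the spike, and uniqueness also holds among protocols with finitely many spikes.

## IV. WHICH COOLING CURVES CAN BE ENGINEERED?

Result 2 decides this question for any given curve. We now derive conditions that can be read off from the curve itself.

### A. Slow cooling

**Result 3.** *For every potential (2) and all $0<T_1<T_2$ there are $\epsilon_0>0$ and $C$ with the following property. Every $C^1$ curve with values in $[T_1,T_2]$ and $\epsilon=\sup|\dot E|\le\epsilon_0$ is realizable for all times, and $|T_{\rm ext}-T_{\rm int}|\le C\epsilon$.*

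The proof is an entropy estimate of the kind used in Refs. [11,12]. The function $T^*$ is continuous, and $T^*(0)=T_0+O(\epsilon)$. Consider the time interval before $T^*$ first leaves $[T_1/2,2T_2]$. There $T^*>0$, so the curve is realized. All constants below depend only on $U$, $T_1$ and $T_2$.

Let $D(\rho\|p)=\int\rho\ln(\rho/p)\,dx$. Put $D=D(\rho\|p_{T_{\rm int}})$ and $\Delta=1/T_{\rm int}-1/T^*$. The Fokker–Planck equation and Eq. (3) give

$$\dot D=\Delta\,\dot E-\sigma,\qquad \sigma=T^*\!\int\rho\,\big[\partial_x\ln(\rho/p_{T^*})\big]^2dx.$$

The potential is the sum of a uniformly convex function and a bounded function. By the Bakry–Émery criterion and the Holley–Stroock perturbation lemma [16], the logarithmic Sobolev inequality $\sigma\ge c\,D(\rho\|p_{T^*})$ therefore holds uniformly on our temperature range.

Since $\rho$ and $p_{T_{\rm int}}$ have the same energy,

$$D(\rho\|p_{T^*})=D+D(p_{T_{\rm int}}\|p_{T^*})\ge D+c\Delta^2.$$

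The last step uses that the equilibrium variance of $U$ is bounded below on this range. It follows that $\dot D\le-cD+C\epsilon^2$. With $D(0)=0$ we get $D\le C\epsilon^2$.

The quartic confinement gives $\dot m_{12}\le C-m_{12}$, so $m_{12}$ is bounded uniformly in time. The Cauchy–Schwarz inequality and the standard bound $\int(\sqrt\rho-\sqrt p)^2dx\le D(\rho\|p)$ yield

$$|\langle f\rangle_\rho-\langle f\rangle_p|^2\le2D(\rho\|p)\,\big(\langle f^2\rangle_\rho+\langle f^2\rangle_p\big).$$

Thus $A$ and $B$ differ by $O(\epsilon)$ from their equilibrium values at $T_{\rm int}$. These satisfy $B=T_{\rm int}A$ and $A\ge c$, so Eq. (5) gives $|T^*-T_{\rm int}|\le C\epsilon$. For small $\epsilon$, $T^*$ can therefore never leave the range. ∎

### B. Fast cooling in the symmetric double well

**Result 4.** *Let $a=1$ and $h=0$. Every curve with*

$$\dot E(t)\ge-\tfrac25E(t)\tag{19}$$

*is realizable, whatever its initial and final temperatures.*

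For example, $E(t)=E_\infty+(E_0-E_\infty)e^{-t/\tau}$ is realizable if $\tfrac25\tau\ge1-E_\infty/E_0$. This is a bistable counterpart of the Newtonian condition $\kappa\tau\ge1-T_{\rm int}(\infty)/T_{\rm int}(0)$ of Ref. [5].

We show that every protocol satisfies

$$B\ge\tfrac25\langle U\rangle.\tag{20}$$

This is enough. Equation (17) implies $\langle U\rangle\ge E$ under $T^*$, so Eqs. (19) and (20) give $\dot E+B_{T^*}\ge0$.

Equation (20) is false for general densities, since particles on the barrier top have energy but feel no force. We must show that they cannot accumulate there. By Eq. (15) it suffices to treat smooth, strictly positive protocols, for which $\rho$ is smooth, positive and even.

On $0\le x<1$ put $\varphi=3x/(1-x^2)$ and $W=\rho'+\varphi\rho$. The Fokker–Planck equation gives

$$\partial_tW=TW''+U'W'+2(U''-T\varphi')W+\big[U'''-(U'\varphi)'+T(2\varphi\varphi'-\varphi'')\big]\rho.$$

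The square bracket equals $12x+12Tx^3/(1-x^2)^3\ge0$. The coefficient of $W$ is at most $4$.

Initially $W\ge0$, because $p_{T_0}$ increases on $[0,1]$. Also $W=0$ at $x=0$, and $W\to+\infty$ as $x\to1$, uniformly on finite time intervals. A negative minimum of $e^{-5t}W$ on such an interval would thus lie at $0<x<1$ and $t>0$. There its time derivative is non-positive, whereas the equation makes it positive. Hence $W\ge0$, which means that

$$q(x)=\rho(x,t)/(1-x^2)^{3/2}$$

is non-decreasing on $[0,1)$.

Now $U'^2=4x^2U$, so Eq. (20) states that $\langle(x^2-\tfrac1{10})U\rangle\ge0$. The region $|x|\ge1$ contributes non-negatively. The remainder is a positive multiple of

$$\int_0^1\left(x^2-\tfrac1{10}\right)(1-x^2)^{7/2}\,q(x)\,dx.$$

This integral vanishes for constant $q$. We may therefore replace $q(x)$ by $q(x)-q(1/\sqrt{10})$, which makes the integrand non-negative. ∎

### C. The approach to zero temperature

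**Result 5.** *Let $a=1$.*

1. *For $h=0$, no realizable curve has $T_{\rm int}(t)=o(e^{-t})$. The order $e^{-t}$ is attained.*
2. *For $0<h<h_c$ there is $c_h>0$ such that every realizable curve has $\limsup_{t\to\infty}T_{\rm int}(t)\ln t\ge c_h$.*

In the symmetric case the optimal exponent is thus the barrier curvature $|U''(0)|=1$. The harmonic approximation to the wells would predict $2U''(\pm1)=4$. Statement 2 is related to the logarithmic schedules of simulated annealing [17]. It constrains the system temperature, and it allows arbitrary protocols, including non-monotonic ones.

Both proofs use $\mathcal E(\theta)\sim\theta/2$ for $\theta\to0$ and the following trapping estimate.

*Trapping.* Let $b$ be a minimum, with $U''\ge\mu>0$ on $[b-\eta,b+\eta]$. Choose $\delta>0$ so small that $r=2\delta/(1-e^{-\mu})$ satisfies $r+2\delta<\eta$. For $n\le t\le n+1$, let $\nu(t)=\int_n^t\sqrt{2T}\,\xi\,dt'$, and put $Q_n=\int_n^{n+1}T\,dt$.

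The events that $|\nu|\le\delta$ throughout $[n,n+1]$ are independent for different $n$. Each has positive probability and fails with probability at most $2e^{-\delta^2/4Q_n}$. Their intersection $G$ therefore has positive probability if

$$\sum_ne^{-\delta^2/4Q_n}<\infty.\tag{21}$$

While $|x-b|\le\eta$, the variable $y=x-b-\nu$ obeys $\dot y=-\mu(t)(y+\nu)$ with some $\mu(t)\ge\mu$. On $G$ this gives

$$|x(t)-b|\le2\delta+e^{-\mu(t-n)}|x(n)-b|.$$

By induction on $n$, every trajectory that starts within $r$ of $b$ stays within $\eta$ of $b$ forever.

*Proof of statement 1.* Equation (6) shows that the order $e^{-t}$ is attained. Suppose now that $E=o(e^{-t})$. We have

$$2T=\dot m_2+2\langle x^2(x^2-1)\rangle,\qquad |\langle x^2(x^2-1)\rangle|\le4E+2\sqrt E.$$

Hence $\sum_nQ_n<\infty$, which implies Eq. (21). Apply the trapping estimate to $b=\pm1$ with $\eta=1/3$.

On $G$, the map $x(0)\mapsto x(t)$ sends $[-1,1]$ onto an interval containing $[-\tfrac12,\tfrac12]$. By Eq. (16) its slope lies between $0$ and $e^t$. So an interval of starting points of length at least $e^{-t}$, contained in $[-1,1]$, ends in $[-\tfrac12,\tfrac12]$. There $U\ge9/64$. As $x(0)$ is independent of the noise,

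$$E(t)\ge\tfrac9{64}\,{\rm Prob}(G)\,p_{T_0}(0)\,e^{-t},$$

where we used that $p_{T_0}$ is smallest on $[-1,1]$ at the origin. This is a contradiction.

*Proof of statement 2.* Let $b_0$ be the global minimum. It is the only zero of $U$ and is non-degenerate. Hence both $(x-b_0)^2$ and $|(x-b_0)U'|$ are bounded by $CU$. Integrating

$$\frac{d}{dt}\langle(x-b_0)^2\rangle=2T-2\langle(x-b_0)U'\rangle$$

over $[n,n+1]$ gives $Q_n\le C\max_{[n,n+1]}E$.

Take $b$ to be the shallow minimum, and choose $\delta$ as above. If $\limsup T_{\rm int}\ln t<c_h$ for a sufficiently small $c_h$, then $Q_n\le\delta^2/(8\ln n)$ for large $n$. So Eq. (21) holds. A positive fraction of the particles then stays forever in the shallow well, where $U\ge U(b)>0$. This contradicts $E\to0$. ∎

## V. DO THESE RESULTS EXTEND BEYOND QUARTIC POTENTIALS?

Not in general. Results 1 and 2 already fail at degree six, even for a symmetric single well. Take

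$$U=\tfrac16x^6-\tfrac12x^4+\tfrac34x^2,\qquad U'=x\left[(x^2-1)^2+\tfrac12\right].$$

At $x_*=\sqrt{3/5}$ the curvature is $U''(x_*)=-3/10$.

Quench from $T_0$ to $T=0$ and wait for the finite time $t_*=\int_{x_*}^\infty dx/U'$. Then $|x(t_*)|\le x_*$, and $|x(t_*)|\to x_*$ as $|x(0)|\to\infty$. For $T_0\to\infty$, the average of any even polynomial therefore tends to its value at $x_*$. In particular,

$$A(t_*)<0\qquad\text{for all sufficiently large }T_0.$$

Whatever protocol follows, $A$ remains negative for a while by continuity, and $d\langle U\rangle/dt=TA-B<0$. Without spikes the system temperature cannot even be held constant, let alone raised.

With spikes, uniqueness is lost. A spike of weight $w$ changes a polynomial average by $\sum_{k\ge1}w^k\langle f^{(2k)}\rangle/k!$. For the energy at time $t_*$, this change tends to

$$-\tfrac3{10}w+12w^2+20w^3\qquad(T_0\to\infty).$$

For large $T_0$ there is thus a weight $w_*>0$ that leaves $T_{\rm int}$ unchanged. The slope of the energy change at $w_*$ is positive, and this slope is the new value of $A$.

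The spike also increases $B$. Indeed, the derivatives of $U'^2$ of orders 2, 4 and 6 at $x_*$ are $0.18$, $37.44$ and $11088$, and those of orders 8 and 10 are positive as well.

Now prescribe the curve produced by $T\equiv0$. It has $\dot E(t_*)=-B$, with $B$ taken before the spike. Just after the spike, both $\dot E+B$ and $A$ are therefore positive. On a short time interval they remain positive for all protocols below a fixed bound. The iteration of section III B then converges there to a positive protocol that continues the same curve.

So two different protocols realize one curve on an interval extending beyond $t_*$. This is a microscopic example of the non-uniqueness that Ref. [5] obtained from a postulated non-monotonic cooling law.

## VI. DISCUSSION AND CONCLUSIONS

We have extended the inverse engineering of cooling protocols from models with one relevant variable to all confining quartic potentials, a family that includes bistability, asymmetry and a Mpemba effect. Two features of Newtonian cooling survive: the protocol is unique, and every heating curve can be produced. Both follow from the inequality $\langle xU'\rangle\le\langle x^2\rangle\langle U''\rangle$, and the sextic example shows that the potential cannot be arbitrary.

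Cooling is changed qualitatively by the barrier. In the symmetric double well, the barrier top sets the fastest exponential approach to zero temperature. Any tilt that preserves bistability replaces this by a logarithmic limit.

Some constants remain open. The best constant in Eq. (19) lies between $2/5$ and $1$, by Results 4 and 5, and we have not optimized $c_h$. Our proofs concern one overdamped coordinate without hard walls, with temperature defined by the mean energy. Confining walls, which strongly affect the Mpemba effect [4], as well as inertia and discrete multi-level systems, are natural next cases.

## References

[1] E. B. Mpemba and D. G. Osborne, Phys. Educ. **4**, 172 (1969).

[2] Z. Lu and O. Raz, Proc. Natl. Acad. Sci. USA **114**, 5083 (2017).

[3] A. Kumar and J. Bechhoefer, Nature **584**, 64 (2020).

[4] Y. Liu, T. Van Vu, R. Chétrite, F. van Wijland, and H. Hayakawa, arXiv:2606.03445.

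[5] H. Löwen, Physica A **698**, 131763 (2026); arXiv:2604.11486.

[6] L. B. Pires *et al.*, Phys. Rev. Lett. **131**, 097101 (2023).

[7] A. Patrón, A. Prados, and C. A. Plata, arXiv:2205.01767.

[8] A. Patrón-Castro, C. A. Plata, and A. Prados, arXiv:2612.12041.

[9] K. S. Olsen and H. Löwen, arXiv:2604.19252.

[10] D. Guéry-Odelin, C. Jarzynski, C. A. Plata, A. Prados, and E. Trizac, Rep. Prog. Phys. **86**, 035902 (2023).

[11] J.-B. Maillet and G. Stoltz, arXiv:0807.0558.

[12] S. Eberle, B. Niethammer, and A. Schlichting, arXiv:1612.01427.

[13] H. H. Rugh, Phys. Rev. Lett. **78**, 772 (1997); B. D. Butler, G. Ayton, O. G. Jepps, and D. J. Evans, J. Chem. Phys. **109**, 6519 (1998).

[14] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[15] T. Lindvall and L. C. G. Rogers, Ann. Probab. **14**, 860 (1986).

[16] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987); D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chap. 5.

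[17] T.-S. Chiang, C.-R. Hwang, and S.-J. Sheu, SIAM J. Control Optim. **25**, 737 (1987); B. Hajek, Math. Oper. Res. **13**, 311 (1988).
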